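\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\title[Explicit formulas for the inverses of Toeplitz matrices]
{A short proof of the explicit formulas for the inverses of Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 15B05; secondary 47B35, 60G10.}

\keywords{Toeplitz matrix, explicit formula, phase function, telescoping series.}

\begin{abstract}
We give a short proof of Inoue's explicit formulas for the inverse of a truncated
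block Toeplitz matrix whose symbol is positive and is integrable together with its
inverse. The proof rests on the observation that the series in the formulas
telescope. It uses no prediction theory. It also shows that the series converge
absolutely and that their partial sums decrease to the inverse matrix.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:1}

Let $d\in\N$, and let $w$ be a $\C^{d\times d}$-valued function on the unit circle
$\T$. We denote by $L_p$ and $H_p$ the Lebesgue and Hardy classes on $\T$;
a vector or matrix function belongs to such a class if all its entries do.
Our standing hypotheses are
\begin{gather}
\mbox{$w\in L_1$, and $w$ is Hermitian and positive definite a.e.,}
\label{eq:A}\\
w^{-1}\in L_1.
\label{eq:M}
\end{gather}
For $n\in\N$, put
\[
T_n(w):=(\gamma(s-t))_{1\le s,t\le n}\in\C^{dn\times dn},\qquad
\gamma(k):=\int_{-\pi}^{\pi}e^{-ik\theta}w(e^{i\theta})\frac{d\theta}{2\pi}.
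\]
This is the covariance matrix of $n$ consecutive observations of a minimal
stationary process with spectral density $w$.

Inoue \cite[Theorem 2.1]{I23} found two series for the blocks of $T_n(w)^{-1}$ in
terms of the Fourier coefficients of the phase function of $w$. They are the basis
of a convergence theorem and a linear-time algorithm for Toeplitz systems in
\cite{I23}, and of the estimates for long-memory processes in \cite{IY}.

In this paper, we give a short proof of both formulas (Theorem \ref{thm:main}) under
the same hypotheses. The main point is that the series telescope.
The $N$th partial sum of the first one turns out to be
\begin{equation}
V^*(I-S^*S)^NV,
\label{eq:key}
\end{equation}
where $S$ is a block Toeplitz operator made from the phase function and $V$ is a
triangular matrix. As $N\to\infty$, the middle factor tends to the projection onto
$\ker S$. This kernel has a basis with Gram matrix $T_n(w)$, and $T_n(w)^{-1}$
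arises from the usual formula for a projection in terms of a basis.
The second series is the first one for the reflected symbol.

The proof in \cite{I23}, the only earlier one we know in this generality, is by
prediction theory. It expresses $T_n(w)^{-1}$ through finite predictors of the dual
process, and expands them in forward and backward innovations, with a separate
induction for each formula. From \cite{I00}, \cite{IKP1} and \cite{IKP2} it takes the
intersection of past and future property, a series form of von Neumann's
alternating projection theorem, the correlations of the two innovation processes,
and two moving-average representations of the dual process. We quote none of these
results. Apart from the factorization of $w$, which is needed to state the formulas,
we use only Parseval's identity and elementary facts about Hilbert space operators.

Two ideas of that proof survive here, each in a form that takes a few lines.
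Lemma \ref{lem:limit} is the classical fact behind both alternating projections and
Landweber's iteration \cite{La}. The determination of $\ker S$ in
Lemma \ref{lem:kernel} is the counterpart of the intersection property, and the idea
of comparing two one-sided $L_1$ functions is the one used in
\cite[Corollary 3.6]{IKP1}. For the older scalar theory of this property, see
\cite{LM} and \cite{BJH}.

On the operator side, the closest work is an inversion formula of B\"ottcher and
Silbermann \cite[p.~188]{BS80}, of which \cite{Bo} contains a short proof.
There the symbol need not be Hermitian, but its Wiener--Hopf factors and their
inverses are bounded, and the series is a Neumann series, convergent for large $n$.
That argument does not apply under (\ref{eq:A}) and (\ref{eq:M}), which allow both
$w$ and $w^{-1}$ to be unbounded. Our proof shows that Inoue's series and the
B\"ottcher--Silbermann series agree term by term (Remark \ref{rem:BS}).
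A related expansion for $d=1$ is due to Subba Rao and Yang \cite{SRY}.

Section \ref{sec:2} fixes the notation and states the formulas.
Section \ref{sec:3} contains the proof, followed by two by-products.


\section{Explicit formulas}\label{sec:2}

We write $a^*$ for the conjugate transpose of a matrix $a$, and $A^{s,t}$ for the
$(s,t)$ block, of size $d\times d$, of a block matrix $A$.
Also, $s\wedge t:=\min(s,t)$ and $s\vee t:=\max(s,t)$.

A square matrix function in $H_2$ is \emph{outer} if its determinant is a scalar
outer function. Since $\vert\log\det w\vert\le \tr w+\tr w^{-1}$, we have
$\log\det w\in L_1$. The classical factorization theorem
(see \cite[Chapter II]{Roz} or \cite[Section 2]{IKP1}) therefore provides outer
functions $h,h_\sharp\in H_2$ with
\begin{equation}
w=hh^*=h_\sharp^*h_\sharp\qquad\mbox{a.e.\ on $\T$.}
\label{eq:fact}
\end{equation}
We fix any such pair and put $\tilde h(z):=h_\sharp(\overline z)^*$.
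By Cramer's rule, the entries of $h^{-1}$ and $h_\sharp^{-1}$ lie in the Smirnov
class $N^+$. For each of these two matrices, the squared moduli of the entries add up
to $\tr w^{-1}\in L_1$. As $N^+\cap L_2=H_2$ (see \cite[Theorem 2.11]{Du}), we have
\begin{equation}
h^{-1},\ h_\sharp^{-1}\in H_2.
\label{eq:inv}
\end{equation}
Thus there are square-summable sequences $\{a_k\}$ and $\{\tilde a_k\}$ such that
\[
-h(z)^{-1}=\sum_{k=0}^\infty z^ka_k,\qquad
-\tilde h(z)^{-1}=\sum_{k=0}^\infty z^k\tilde a_k.
\]
The second expansion is equivalent to
\begin{equation}
-h_\sharp(z)^{-1}=\sum_{k=0}^\infty z^k\tilde a_k^*.
\label{eq:hsharp}
\end{equation}

By (\ref{eq:fact}), the \emph{phase function} $h^*h_\sharp^{-1}=h^{-1}h_\sharp^*$ is
unitary a.e. Let $\beta$ be its negative, with Fourier coefficients $\beta_k$:
\begin{equation}
\beta:=-h^*h_\sharp^{-1}=-h^{-1}h_\sharp^*=\sum_{k\in\Z}z^k\beta_k.
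\label{eq:beta}
\end{equation}
For $n\in\N$, $u\in\{1,\dots,n\}$, $\ell\ge0$ and $k\in\N$, define
\begin{equation}
\left\{
\begin{aligned}
\tilde b_{n,u,\ell}^1&=\beta_{n+1-u+\ell}^*,\\
\tilde b_{n,u,\ell}^{2k}
&=\sum_{m=0}^\infty\tilde b_{n,u,m}^{2k-1}\beta_{n+1+m+\ell},\qquad
\tilde b_{n,u,\ell}^{2k+1}
=\sum_{m=0}^\infty\tilde b_{n,u,m}^{2k}\beta_{n+1+m+\ell}^*
\end{aligned}
\right.
\label{eq:btilde}
\end{equation}
and
\begin{equation}
\left\{
\begin{aligned}
b_{n,u,\ell}^1&=\beta_{u+\ell},\\
b_{n,u,\ell}^{2k}
&=\sum_{m=0}^\infty b_{n,u,m}^{2k-1}\beta_{n+1+m+\ell}^*,\qquad
b_{n,u,\ell}^{2k+1}
=\sum_{m=0}^\infty b_{n,u,m}^{2k}\beta_{n+1+m+\ell}.
\end{aligned}
\right.
\label{eq:b}
\end{equation}
As Section \ref{sec:3} will show, these are square-summable in $\ell$. Hence the sums
over $m$ above, and the infinite sums over $\ell$ below, converge absolutely.

\begin{theorem}[Inoue \cite{I23}]\label{thm:main}
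Let $w$ satisfy (\ref{eq:A}) and (\ref{eq:M}), and let $n\in\N$ and
$s,t\in\{1,\dots,n\}$.
\begin{enumerate}
\item We have
\begin{equation}
\begin{aligned}
&\left(T_n(w)^{-1}\right)^{s,t}
=\sum_{\ell=1}^{s\wedge t}\tilde a_{s-\ell}^*\tilde a_{t-\ell}\\
&\qquad+\sum_{u=1}^t\sum_{k=1}^\infty
\left\{\sum_{\ell=0}^\infty\tilde b_{n,u,\ell}^{2k-1}a_{n+1-s+\ell}
+\sum_{\ell=0}^\infty\tilde b_{n,u,\ell}^{2k}\tilde a_{s+\ell}\right\}^*
\tilde a_{t-u}.
\end{aligned}
\label{eq:first}
\end{equation}
\item We have
\begin{equation}
\begin{aligned}
&\left(T_n(w)^{-1}\right)^{s,t}
=\sum_{\ell=s\vee t}^n a_{\ell-s}^*a_{\ell-t}\\
&\qquad+\sum_{u=t}^n\sum_{k=1}^\infty
\left\{\sum_{\ell=0}^\infty b_{n,u,\ell}^{2k-1}\tilde a_{s+\ell}
+\sum_{\ell=0}^\infty b_{n,u,\ell}^{2k}a_{n+1-s+\ell}\right\}^*a_{u-t}.
\end{aligned}
\label{eq:second}
\end{equation}
\end{enumerate}
\end{theorem}


\section{Proof of Theorem \ref{thm:main}}\label{sec:3}

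Fix $n\in\N$ and set $\tilde a_k:=0$ for $k<0$. Block matrices will act on
square-summable $\C^d$-valued sequences. With the row index listed first, put
\[
S:=(\beta_{n+1+\ell-u})_{\ell\ge0,\,u\ge1},\quad
H:=(\beta_{n+1+\ell+m})_{\ell\ge0,\,m\ge0},\quad
V:=(\tilde a_{s-u})_{u\ge1,\,1\le s\le n}.
\]
Multiplication by $\beta$ is a unitary operator on $L_2$, with matrix
$(\beta_{j-u})_{j,u\in\Z}$. The rows $j=n+1+\ell$ of this matrix consist of $S$, in the
columns $u\ge1$, and $H$, in the columns $u=-m\le0$. Hence $S$ and $H$ are
contractions, and
\begin{equation}
SS^*+HH^*=I.
\label{eq:unitary}
\end{equation}
Let $B:=I-S^*S$, and let $\Pi$ be the orthogonal projection onto $\ker S$.

\begin{lemma}\label{lem:limit}
We have $B^N\to\Pi$ strongly as $N\to\infty$.
\end{lemma}

\begin{proof}
On $\ker S$, $B$ is the identity. Since $0\le B\le I$, we have
$\Vert B^NS^*S\Vert\le\max_{0\le\lambda\le1}\lambda^N(1-\lambda)\to0$.
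Thus the contractions $B^N$ tend to $0$ on $\ran S^*S$, hence strongly on its
closure, which is $(\ker S)^\perp$.
\end{proof}

\begin{lemma}\label{lem:kernel}
The matrix $T_n(w)$ is invertible, and $V^*\Pi V=T_n(w)^{-1}$.
\end{lemma}

\begin{proof}
Identify a sequence $(f_u)_{u\ge1}$ with the function $f=\sum_{u\ge1}z^uf_u$, and
$\C^{dn}$ with the space of polynomials $p=\sum_{t=1}^nz^tp_t$, $p_t\in\C^d$.
Then $Sf$ lists the Fourier coefficients of $\beta f$ with index above $n$, and, by
(\ref{eq:hsharp}), $V^*f$ lists those of $-h_\sharp^{-1}f$ with index $1,\dots,n$.
Define $C$ on $\C^{dn}$ by $Cp:=h_\sharp p$. From the description of $V^*$ and from
$h_\sharp^*h_\sharp=w$, we get
\begin{equation}
V^*C=-I,\qquad C^*C=T_n(w).
\label{eq:C}
\end{equation}
In particular, $C$ is injective and $T_n(w)$ is invertible.

We claim that $\ker S=\ran C$. The function $\beta h_\sharp p=-h^*p$ has no
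frequencies above $n$, so $SC=0$. Conversely, let $Sf=0$, and consider
\[
p:=h_\sharp^{-1}f=-(h^{-1})^*(\beta f).
\]
By (\ref{eq:inv}), each of the two expressions is a product of two $L_2$ functions.
So $p\in L_1$, and its Fourier coefficients can be computed from either one by
convolution. The first shows that $p$ has no frequencies below $1$, and the second
that it has none above $n$. Thus $p\in\C^{dn}$ and $f=Cp$, as claimed.

It follows that $\Pi=C(C^*C)^{-1}C^*$, and (\ref{eq:C}) gives
$V^*\Pi V=T_n(w)^{-1}$.
\end{proof}

The next lemma is the telescoping identity.

\begin{lemma}\label{lem:tele}
For $k\in\N$ and $u,s\in\{1,\dots,n\}$, we have
\[
\sum_{\ell=0}^\infty\tilde b_{n,u,\ell}^{2k-1}a_{n+1-s+\ell}
+\sum_{\ell=0}^\infty\tilde b_{n,u,\ell}^{2k}\tilde a_{s+\ell}
=\left((B^k-B^{k-1})V\right)^{u,s}.
\]
\end{lemma}

\begin{proof}
The recursion (\ref{eq:btilde}) starts from the $u$th block row of $S^*$ and multiplies
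it on the right by $H$ and $H^*$ in turn. So $(\tilde b_{n,u,\ell}^{2k-1})_{\ell\ge0}$
and $(\tilde b_{n,u,\ell}^{2k})_{\ell\ge0}$ are the $u$th block rows of the bounded
operators $S^*(HH^*)^{k-1}$ and $S^*(HH^*)^{k-1}H$; in particular, they are
square-summable. The left-hand side is therefore the $(u,s)$ block of
$S^*(HH^*)^{k-1}(E+HF)$, where
\[
E:=(a_{n+1-s+\ell})_{\ell\ge0,\,1\le s\le n},\qquad
F:=(\tilde a_{s+\ell})_{\ell\ge0,\,1\le s\le n}.
\]
By (\ref{eq:hsharp}) and (\ref{eq:beta}), we have
$h^{-1}=\beta\sum_{j\ge0}z^{-j}\tilde a_j$. Comparing the coefficients of
$z^{n+1-s+\ell}$, and separating the terms $j=s-u<s$ from the terms $j=s+m\ge s$,
we find
\[
-a_{n+1-s+\ell}=\sum_{u=1}^s\beta_{n+1+\ell-u}\tilde a_{s-u}
+\sum_{m=0}^\infty\beta_{n+1+\ell+m}\tilde a_{s+m},
\]
that is, $E+HF=-SV$. Hence, by (\ref{eq:unitary}),
\begin{equation}
\begin{aligned}
S^*(HH^*)^{k-1}(E+HF)&=-S^*(I-SS^*)^{k-1}SV\\
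&=-B^{k-1}S^*SV=(B^k-B^{k-1})V,
\end{aligned}
\label{eq:tele}
\end{equation}
which proves the lemma.
\end{proof}

It remains to sum over $k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Lemmas \ref{lem:tele} and \ref{lem:limit}, the sum over $k$ of the expressions in
braces in (\ref{eq:first}) converges to $((\Pi-I)V)^{u,s}$. Since
$\tilde a_{t-u}=V^{u,t}$, which vanishes for $u>t$, the right-hand side of
(\ref{eq:first}) is the $(s,t)$ block of
\[
V^*V+\left((\Pi-I)V\right)^*V=V^*\Pi V.
\]
This is $T_n(w)^{-1}$ by Lemma \ref{lem:kernel}.

(ii) We reverse time, as in \cite{IY}. The symbol $\tilde w(z):=w(\overline z)$ satisfies
(\ref{eq:A}) and (\ref{eq:M}), and
\[
\left(T_n(w)^{-1}\right)^{s,t}=\left(T_n(\tilde w)^{-1}\right)^{n+1-s,\,n+1-t}.
\]
It has the factorizations (\ref{eq:fact}) with the outer functions
$h_\sharp(\overline z)^*$ and $h(\overline z)^*$ in place of $h(z)$ and $h_\sharp(z)$,
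respectively. This change interchanges $a_k$ and $\tilde a_k$, and replaces $\beta(z)$
by $\beta(\overline z)^*$, hence $\beta_k$ by $\beta_k^*$. By (\ref{eq:btilde}) and
(\ref{eq:b}), it therefore replaces $\tilde b_{n,u,\ell}^k$ by $b_{n,n+1-u,\ell}^k$.
Apply (i) to $\tilde w$ at the block $(n+1-s,n+1-t)$. Substituting $n+1-\ell$ for $\ell$
in the first sum and $n+1-u$ for $u$ in the second, we obtain (\ref{eq:second}).
\end{proof}

\begin{remark}\label{rem:monotone}
By Lemma \ref{lem:tele}, if the sum over $k$ in (\ref{eq:first}) is stopped at $k=N$,
the resulting matrix is (\ref{eq:key}). The operators $D_k:=B^{k-1}-B^k$ are
nonnegative, so these matrices are Hermitian and decrease to $T_n(w)^{-1}$.
Moreover, for all $f$ and $g$,
\[
\sum_{k=1}^\infty\vert\langle D_kf,g\rangle\vert
\le\frac12\sum_{k=1}^\infty
\left\{\langle D_kf,f\rangle+\langle D_kg,g\rangle\right\}
\le\frac12\left(\Vert f\Vert^2+\Vert g\Vert^2\right).
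\]
Thus each series over $k$ in (\ref{eq:first}) converges absolutely.
By time reversal, both statements also hold for (\ref{eq:second}).
\end{remark}

\begin{remark}\label{rem:BS}
By (\ref{eq:unitary}) and (\ref{eq:tele}), formula (\ref{eq:first}) reads, term by term,
\[
T_n(w)^{-1}=V^*\left\{I-\sum_{k=1}^\infty S^*(HH^*)^{k-1}S\right\}V.
\]
This is the series of B\"ottcher and Silbermann (see the display following (3) in
\cite{Bo}) for the factorizations (\ref{eq:fact}). Their series is therefore valid
for every $n$ under (\ref{eq:A}) and (\ref{eq:M}) alone; the inequality
$\Vert H\Vert<1$ is not needed.
\end{remark}


\end{document}
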